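\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathfrak h}
\newcommand{\dd}{\mathfrak d}
\newcommand{\q}{\mathfrak q}
\newcommand{\F}{\mathscr F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathbf A}
\newcommand{\bA}{\mathbb A}
\newcommand{\bD}{\mathbb D}
\newcommand{\bH}{\mathbb H}
\newcommand{\PP}{\mathbf P}
\newcommand{\e}{\mathbf e}
\newcommand{\sg}{\bm\sigma}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Op}{\operatorname{Op}}
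\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Point Charges in Quasi-classical Fields]{Point Charges in Quasi-classical Electromagnetic Fields: Optimal Hypotheses and the Full Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a spin-$\frac12$ charge coupled to the quantized electromagnetic field in the quasi-classical limit $\eps\to0$. Breteaux, Correggi, Falconi and Faupin proved that the normal ordered Pauli-Fierz Hamiltonian, averaged over a field state, converges without ultraviolet cut-off under a second moment bound on the field energy $K$. We show that a bound on $K\phi(K)$ suffices if and only if $\int^\infty\D t/(t\phi(t))<\infty$. Finite energy is therefore not enough, and we determine all the limits that it allows when the cut-off $\Lambda$ satisfies $\eps\log\Lambda=O(1)$. We then drop the averaging. For all field states of bounded energy and all $\Lambda\to\infty$ with $\eps^2\Lambda=O(1)$, the true Pauli-Fierz dynamics converges to that of a point charge in a classical field. No energy renormalization is needed precisely when $\eps^2\Lambda\to0$.
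\end{abstract}

\maketitle

\section{Introduction}

The Pauli-Fierz Hamiltonian of non-relativistic QED is defined only for extended charges, that is, with an ultraviolet cut-off $\Lambda$ \cite{Spo}. A point charge in a classical magnetic field of finite energy causes no such trouble. The quasi-classical regime links the two models: the field carries about $1/\eps$ photons and becomes classical as $\eps\to0$, while the particle stays quantum. For extended charges, effective operators were derived in this regime in \cite{CF,CFO1} and the effective dynamics in \cite{CFO2}.

Point charges were treated by Breteaux, Correggi, Falconi and Faupin \cite{BCFF}. They average the normal ordered Hamiltonian over a field state $\Psi_\eps$ and obtain an operator $H_\eps$ for the particle alone. Their main result \cite[Theorem 2.7]{BCFF} is that, with no cut-off, $H_\eps$ converges in strong resolvent sense to an operator $H_\mu$ determined by the Wigner measure $\mu$ of $\Psi_\eps$. The convergence is in norm if the particle is confined. The states must have bounded energy $K=\D\Gamma_\eps(\omega)$ and also bounded $\D\Gamma_\eps^{(2)}(\omega\otimes\omega)$, which is a second moment of the energy.

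Two questions remain. Is the energy bound sufficient by itself? And does the conclusion hold for the true dynamics, which entangles the particle with the field?

The answer to the first question is negative, by a logarithm. We prove the result of \cite{BCFF} under a bound on $K\log^{1+\delta}(2+K)$, $\delta>0$, and show that it fails under a bound on $K\log(2+K)$. The exact condition is an integral test (Theorems \ref{thm:general} and \ref{thm:point}). Under the energy bound alone two additional potentials can appear in the limit. One is produced by rare large fields, the other by pairs of hard photons with nearly opposite momenta. We compute their exact energy cost (Theorem \ref{thm:class}).

The answer to the second question is positive, and here the energy bound does suffice, for cut-offs up to $\Lambda\sim\eps^{-2}$ (Theorem \ref{thm:dyn}). In \cite[Remark 2.8]{BCFF} the range $\Lambda\lesssim\eps^{-1/2}$ is suggested as the one where renormalization is trivial, because the normal ordering constant is $4\pi\eps\Lambda^2$. We show that a photon cloud cancels this constant and leaves the self-energy $8\pi\eps^2\Lambda$. We know of no earlier result on the quasi-classical Pauli-Fierz dynamics with a diverging cut-off.

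Some ingredients have precedents. Ford, Helfer and Roman \cite{FHR} used superpositions of the vacuum with two-particle states to produce a logarithmic divergence of spatially averaged energy densities, and our counterexamples are of this type. The self-energy at fixed cut-off was expanded in the coupling constant in \cite{HS,CH}. For large cut-off, Lieb and Loss \cite{LL} state bounds for the electron with spin which, read in our scaling, are of order $\eps^2\Lambda$ from below and $\eps\Lambda^{3/2}$ from above. Part (ii) of Theorem \ref{thm:dyn} is their lower bound, and we prove it by their commutator method. The spinless self-energy at fixed coupling, a different regime, was recently determined by Futakuchi \cite{Fut}. Finally, we use the photon cloud like a corrector in homogenization \cite{JKO}, and we take weak limits in varying Hilbert spaces as in \cite{KS}.

\medskip
\noindent\textbf{Organisation of the paper.} The results are stated in \S\ref{sec:results}. The basic estimates and the semiclassical tools are in \S\ref{sec:prelim}. The theorems on the reduced operators are proved in \S\ref{sec:reduced} and the theorem on the dynamics in \S\ref{sec:dyn}. Appendix \ref{sec:app} contains a convergence lemma for Pauli operators.

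\section{Main Results}\label{sec:results}

Let $\F$ be the symmetric Fock space over $\h=L^2(\R^3;\C^2)$, with vacuum $\Omega$ and canonical operators $a,a^*$. We set $a_\eps^\sharp=\sqrt\eps\,a^\sharp$ and $\Phi(f)=a_\eps^*(f)+a_\eps(f)$. Integrals over a photon momentum include the sum over polarizations whenever the integrand depends on them. A sequence $\eps=\eps_n\to0$ is fixed throughout, and we often omit the index $n$. The field states $\Psi_n\in\F$ are normalized, and $\la\,\cdot\,\ra$ denotes the expectation in $\Psi_n$.

\subsection{Quasi-classical limit}

The dispersion relation $\omega$ is measurable, with $0<\omega<\infty$ a.e. Let $\h_{\omega^{\pm1}}$ be the space with norm $\|f\|_{\omega^{\pm1}}=\|\omega^{\pm1/2}f\|_2$, and let $\dd=\h\cap\h_{\omega^{-1}}$. The field energy is $K=\int\omega(k)a_\eps^*(k)a_\eps(k)\,\D k$. We shall constantly use
\begin{equation}\label{eq:basic}
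\|a_\eps(f)\Psi\|\le\|f\|_{\omega^{-1}}\|K^{1/2}\Psi\|,\qquad
\|a_\eps^*(f)\Psi\|^2=\|a_\eps(f)\Psi\|^2+\eps\|f\|_2^2\|\Psi\|^2 .
\end{equation}
Put $\xi_f(z)=2\Re\la z,f\ra$. For a Borel probability measure $\mu$ on $\h_\omega$, we write $\Psi_n\to\mu$ if
\[
\la e^{i\Phi(f)}\ra\longrightarrow\widehat\mu(f):=\int e^{i\xi_f(z)}\,\D\mu(z)\qquad\text{for all }f\in\dd .
\]
If $\sup_n\la K\ra<\infty$, some subsequence converges in this sense to a probability measure on $\h_\omega$. See \cite[Theorem 6.2]{AN} and \cite[Theorem 3.3]{Fal}, or \cite[Proposition 3.4]{BCFF}.

Let $\phi$ be a nondecreasing function on $[0,\infty)$ with $1\le\phi(t)\le1+t$, and define
\[
K_\phi=\int\omega(k)\,a_\eps^*(k)\,\phi(K)\,a_\eps(k)\,\D k\ \le\ K\phi(K).
\]

\renewcommand{\theassumption}{$(\mathrm A^\phi_\Psi)$}
\begin{assumption}\label{A:psi}
$\sup_n\la K_\phi\ra<\infty$.
\end{assumption}

For $\phi=1$ this is the energy bound. For $\phi(t)=1+t$ we have $K_\phi=K+\D\Gamma_\eps^{(2)}(\omega\otimes\omega)$, and we recover the assumption of \cite{BCFF}.

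\subsection{Reduced operators}

With real form factors $\chi_n$ and the usual polarization vectors $\e_\lambda(k)\perp k$, the quantized vector potential is
\[
\bA(x)=\Phi(\mathbf w_x),\qquad \mathbf w_x(k,\lambda)=\chi_n(k)\,\omega(k)^{-1/2}\,\e_\lambda(k)\,e^{ik\cdot x}.
\]

\renewcommand{\theassumption}{$(\mathrm A_\chi)$}
\begin{assumption}\label{A:chi}
$\chi_n\to\chi$ a.e., and $|\chi_n|/\omega\le m$ for some $m\in L^2+L^4$.
\end{assumption}

\renewcommand{\theassumption}{$(\mathrm A_U)$}
\begin{assumption}\label{A:U}
$U$ is real, $U_+\in L^1_{\rm loc}$, and $U_-$ is $-\Delta$-form bounded with relative bound less than one.
\end{assumption}

Let $\PP=-i\nabla$ and $\Q=H^1(\R^3;\C^2)\cap L^2(U_+\D x)$. For real $\A\in L^4+L^\infty$ and $W\in L^2+L^\infty$, the expression
\[
H(\A,W)=-\Delta+U-(\sg\cdot\PP)(\sg\cdot\A)-(\sg\cdot\A)(\sg\cdot\PP)+W
\]
defines a self-adjoint operator with form domain $\Q$ (Lemma \ref{lem:app}).

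A superscript $R$ means that photon momenta are restricted to $B_R=\{|k|\le R,\ \omega(k)\le R\}$. The functions $\A_n^R(x)=\la\bA^R(x)\ra$ and $W_n^R(x)=\la{:}\bA^R(x)^2{:}\ra$ are well defined when $\la K\ra<\infty$. Let $\A_n$ and $W_n$ be their limits as $R\to\infty$, in $L^4+L^\infty$ and $L^2+L^\infty$ respectively. The reduced operator of \cite{BCFF} is
\[
H_n=H(\A_n,W_n).
\]
The limits exist trivially if all the photons of $\Psi_n$ lie in some $B_R$. By Proposition \ref{prop:est} they also exist under \ref{A:psi} and \ref{A:chi}, provided the following number is finite:
\begin{equation}\label{eq:kappa}
\kappa_n:=\Big\|\frac{\chi_n}{\omega}\,h^{1/4}\Big\|_{L^2+L^4}^4,\qquad h(k):=\frac{\eps\omega(k)}{\phi(\eps\omega(k))}.
\end{equation}
For $z\in\h_\omega$ let $\A_z(x)=2\Re\la z,\mathbf w_x\ra$, with $\chi$ in place of $\chi_n$, defined by the same limit. We set
\[
H_z=H(\A_z,|\A_z|^2),\qquad H_\mu=H(\A_\mu,W_\mu),\qquad \A_\mu=\int\A_z\,\D\mu,\qquad W_\mu=\int|\A_z|^2\,\D\mu .
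\]

\begin{thm}[Convergence of $H_n$]\label{thm:general}
Assume \ref{A:psi}, \ref{A:chi} and \ref{A:U}. Suppose that $\Psi_n\to\mu$ and $\kappa_n\to0$.
\begin{enumerate}
\item[(i)] If $\phi$ is unbounded, then $H_n\to H_\mu$ in strong resolvent sense. For large $\lambda$, the forms of $H_n+\lambda$ $\Gamma$-converge to that of $H_\mu+\lambda$, both weakly and strongly in $L^2$. If the embedding $\Q\subset L^2$ is compact, the convergence holds in norm resolvent sense.
\item[(ii)] If $\la K\ra\to\int\|z\|_\omega^2\,\D\mu$, then $H_n\to H_\mu$ in norm resolvent sense, for every $\phi$ and every $U$.
\end{enumerate}
\end{thm}

\begin{rem}[Comparison with \cite{BCFF}]
For $\phi(t)=1+t$ we have $h\le1$ and $h\to0$ pointwise, so $\kappa_n\to0$ by dominated convergence. Thus (i) contains \cite[Theorem 2.7]{BCFF}. It also replaces the condition $|k|\chi/\omega\in L^\infty$ assumed there by $\chi/\omega\in L^2+L^4$.
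\end{rem}

For a point charge, neither the condition on $\phi$ nor the one on $U$ can be improved.

\begin{thm}[Optimal hypotheses for a point charge]\label{thm:point}
Let $\omega(k)=|k|$ and $\chi_n\equiv1$, and assume \ref{A:U}.
\begin{enumerate}
\item[(i)] If $\int_1^\infty\frac{\D t}{t\phi(t)}<\infty$, the conclusions of Theorem \ref{thm:general} hold for all states $\Psi_n\to\mu$ satisfying \ref{A:psi}.
\item[(ii)] If $\int_1^\infty\frac{\D t}{t\phi(t)}=\infty$, then for every real $S\in L^2$ there are states $\Psi_n\to\delta_0$ with $\la K\phi(K)\ra\to0$ such that $H_n\to H_{\delta_0}+S$ in norm resolvent sense. There are also such states for which $\inf\sigma(H_n)\to-\infty$.
\item[(iii)] If $\Q\subset L^2$ is not compact, there are states $\Psi_n\to\delta_0$ satisfying \ref{A:psi} with $\phi(t)=1+t$ for which $H_n$ does not converge in norm resolvent sense.
\end{enumerate}
\end{thm}

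Under the energy bound alone we need a cut-off, but it may be exponentially large. Given $\ell\in[0,\infty)$, a probability measure $\mu$ on $\h_\omega$, a sequence $\zeta=(\zeta_l)$ in $\h_\omega$ and a real $S\in L^2$, set
\[
\mathcal E(\mu,\zeta,S)=\int\|z\|_\omega^2\,\D\mu+\sum_l\|\zeta_l\|_\omega^2+\frac{\|S\|_2^2}{(4\pi)^4\ell}.
\]
For $\ell=0$ the last term is $0$ if $S=0$, and $+\infty$ otherwise.

\begin{thm}[All the limits at finite energy]\label{thm:class}
Let $\omega(k)=|k|$ and $\chi_n=\one_{|k|\le\Lambda_n}$, with $\Lambda_n\to\infty$ and $\eps_n\log\Lambda_n\to\ell\in[0,\infty]$. Assume \ref{A:U}.
\begin{enumerate}
\item[(i)] Let $\ell<\infty$, $\Psi_n\to\mu$ and $\limsup_n\la K\ra\le E<\infty$. Then, along a subsequence and in strong resolvent sense,
\begin{equation}\label{eq:limit}
H_n\longrightarrow H_\mu+\sum_l|\A_{\zeta_l}|^2+S
\end{equation}
for some $\zeta,S$ with $\mathcal E(\mu,\zeta,S)\le E$.
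\item[(ii)] Conversely, let $\ell<\infty$ and $\mathcal E(\mu,\zeta,S)<\infty$. Then there are states $\Psi_n\to\mu$ with $\la K\ra\to\mathcal E(\mu,\zeta,S)$ for which \eqref{eq:limit} holds in norm resolvent sense.
\item[(iii)] If $\ell=\infty$, the conclusions of Theorem \ref{thm:point}(ii) hold with $\phi=1$.
\end{enumerate}
\end{thm}

\subsection{Full dynamics}

We now consider the Pauli-Fierz Hamiltonian itself, with no averaging and no normal ordering. Let $\omega(k)=|k|$ and $\chi_n=\one_{|k|\le\Lambda_n}$, and let $U\in L^1_{\rm loc}$ be bounded below. On $L^2(\R^3;\C^2)\otimes\F$ we define
\[
\bH_n=\bD^2+U+K,\qquad \bD=\sg\cdot(\PP-\bA(x)),
\]
through its quadratic form $\q$. By \eqref{eq:basic}, $\q$ is closed on the form domain of $-\Delta+U+K$.

\begin{thm}[Convergence of the dynamics]\label{thm:dyn}
In this setting, let $\Lambda_n\to\infty$ and $\eps_n^2\Lambda_n\to\tau\in[0,\infty]$.
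\begin{enumerate}
\item[(i)] Let $\tau<\infty$, $\Psi_n\to\mu$ and $\sup_n\la K\ra<\infty$. Then for all $\psi,\varphi\in L^2(\R^3;\C^2)$ and $t\in\R$,
\begin{gather}
\operatorname{tr}_\F\big|e^{-it\bH_n}\psi\otimes\Psi_n\big\ra\big\la e^{-it\bH_n}\psi\otimes\Psi_n\big|
\longrightarrow\int\big|e^{-itH_z}\psi\big\ra\big\la e^{-itH_z}\psi\big|\,\D\mu(z),\label{eq:dyn1}\\
\big\la\varphi\otimes e^{-itK}\Psi_n,\,e^{-it\bH_n}\psi\otimes\Psi_n\big\ra
\longrightarrow e^{-8\pi i\tau t}\int\la\varphi,e^{-itH_z}\psi\ra\,\D\mu(z).\label{eq:dyn2}
\end{gather}
The first limit is in trace norm, and $H_z$ is the operator of a point charge ($\chi\equiv1$).
\item[(ii)] If $\tau=\infty$, then $\inf\sigma(\bH_n)\to+\infty$.
\end{enumerate}
\end{thm}

\begin{rem}[Ultraviolet renormalization]
The phase in \eqref{eq:dyn2} is absent exactly when $\Lambda\ll\eps^{-2}$. As for extended charges \cite{CFO2}, the limit dynamics is a mixture of unitary evolutions. For $\mu=\delta_z$ it is generated by $H_\mu=H_z$, and \eqref{eq:dyn2} gives
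\[
\big\|e^{-it\bH_n}\psi\otimes\Psi_n-e^{-it(H_z+8\pi\tau)}\psi\otimes e^{-itK}\Psi_n\big\|\to0 .
\]
\end{rem}

\begin{rem}[What is not proved]
We do not know whether \eqref{eq:dyn1} persists for $\tau=\infty$, where a divergent energy must be subtracted. Theorem \ref{thm:dyn} does not cover potentials that are unbounded below. We make no claim about removing the cut-off from $\bH_n$ at fixed $\eps$.
\end{rem}

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional inequalities}

We write $X=L^1\cap L^2$, whose dual is $L^2+L^\infty$, and $Y=L^2+L^4$. The Fourier transform $\hat\rho$ is unitary on $L^2$. For $f,g\in Y$,
\begin{equation}\label{eq:conv}
\iint|\hat\rho(k\pm p)|^2|f(k)|^2|g(p)|^2\,\D k\,\D p\lesssim\|\rho\|_X^2\|f\|_Y^2\|g\|_Y^2 .
\end{equation}
Indeed $|f|^2,|g|^2\in L^1+L^2$, so their convolution lies in $L^1+L^\infty$, while $|\hat\rho|^2\in L^1\cap L^\infty$.

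The next lemma replaces the second moment bound. Let $K_{\phi,Z}$ be defined like $K_\phi$, with the integral restricted to a set $Z$.

\begin{lem}[Pair estimate]\label{lem:pair}
Let $Z\subset B_R$, $\mathsf T\in L^2(Z\times Z)$ and $T(k,p)=\sqrt{\omega(k)\omega(p)}\,\mathsf T(k,p)$. If $K$ and the number of photons are bounded on $\Psi$, then, with expectations taken in $\Psi$,
\[
\Big|\iint T(k,p)\la a_\eps(k)a_\eps(p)\ra\Big|^2\le\la K_{\phi,Z}\ra\Big(4\la K\ra\|\mathsf T\|_2^2+\iint|\mathsf T(k,p)|^2\sqrt{h(k)h(p)}\Big).
\]
\end{lem}

\begin{proof}
Symmetrizing $T$ leaves the left side unchanged and does not increase the right side, so let $T$ be symmetric. Put $\vartheta(k,p)=\sqrt{h(k)}/(\sqrt{h(k)}+\sqrt{h(p)})$. Since $\vartheta(k,p)+\vartheta(p,k)=1$, we may replace $T$ by $2\vartheta T$ on the left. With $t_k=2\vartheta(k,\cdot)\overline{T(k,\cdot)}$, the Cauchy-Schwarz inequality gives
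\[
\Big|\int_Z\la a_\eps^*(t_k)\Psi,a_\eps(k)\Psi\ra\,\D k\Big|^2\le\la K_{\phi,Z}\ra\int_Z\|\phi(K)^{-1/2}a_\eps^*(t_k)\Psi\|^2\frac{\D k}{\omega(k)} .
\]
By the pull-through formula,
\[
a_\eps(p)\phi(K)^{-1}a_\eps^*(p')=\frac{\eps\,\delta(p-p')}{\phi(K+\eps\omega(p))}+a_\eps^*(p')\frac1{\phi(K+\eps\omega(p)+\eps\omega(p'))}a_\eps(p).
\]
As $\phi\ge1$ is nondecreasing, it follows that
\[
\|\phi(K)^{-1/2}a_\eps^*(t)\Psi\|^2\le\int|t(p)|^2\frac{h(p)}{\omega(p)}\,\D p+\|t\|_{\omega^{-1}}^2\la K\ra .
\]
We conclude using $\vartheta\le1$ and $4\vartheta(k,p)^2h(p)\le\sqrt{h(k)h(p)}$.
\end{proof}

For real $f,g\in Y$ supported in some $B_R$, let $\bA_f$ be the vector potential with $\chi_n/\omega$ replaced by $f$. Put $W_{f,g}(x)=\la{:}\bA_f(x)\cdot\bA_g(x){:}\ra$.

\begin{prop}[Estimates of the potentials]\label{prop:est}
With constants independent of $R$ and $\eps$,
\begin{align}
\|\la\bA_f\ra\|_{L^4+L^\infty}&\lesssim\la K\ra^{1/2}\|f\|_Y,\label{eq:A}\\
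\|W_{f,g}\|_{L^2+L^\infty}&\lesssim\la K_\phi\ra\|f\|_Y\|g\|_Y+\la K_\phi\ra^{1/2}\|fh^{1/4}\|_Y\|gh^{1/4}\|_Y.\label{eq:W}
\end{align}
Moreover, if $f$ is supported in $Z$ and $\rho\in X$ is real,
\begin{equation}\label{eq:sharp}
\Big|\int\rho\,W_{f,f}\Big|\le C\la K_\phi\ra\|f\|_Y^2\|\rho\|_X+2\Big(2(2\pi)^3\la K_{\phi,Z}\ra\int f^4h\Big)^{1/2}\|\rho\|_2 .
\end{equation}
\end{prop}

\begin{proof}
The function $\sqrt\omega\la a_\eps(k)\ra$ has $L^2$ norm at most $\la K\ra^{1/2}$. Its product with $f$ lies in $L^1+L^{4/3}$, so \eqref{eq:A} follows from the Hausdorff-Young inequality.

For the other two bounds we may truncate the state in $K$ and in the number of photons. Indeed, by \eqref{eq:basic}, $W_{f,g}(x)$ is continuous in the $K^{1/2}$-graph norm, uniformly in $x$, and the truncation does not increase $\la K_{\phi,Z}\ra$. For real $\rho$,
\[
\int\rho\,W_{f,g}=2\Re\iint\sqrt{\omega(k)\omega(p)}\Big(\mathsf T_+\la a_\eps(k)a_\eps(p)\ra+\mathsf T_-\la a_\eps^*(k)a_\eps(p)\ra\Big),
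\]
where $\mathsf T_\pm=(2\pi)^{3/2}\hat\rho(p\pm k)f(k)g(p)\,\e_\lambda(k)\cdot\e_{\lambda'}(p)$. The second integral is at most $\|\mathsf T_-\|_2\la K\ra$ in modulus. Lemma \ref{lem:pair} applies to the first, and \eqref{eq:conv} gives \eqref{eq:W}. To get \eqref{eq:sharp}, we bound the last integral of Lemma \ref{lem:pair} using
\begin{equation}\label{eq:pol}
\sum_{\lambda,\lambda'}|\e_\lambda(k)\cdot\e_{\lambda'}(p)|^2=1+\frac{(k\cdot p)^2}{|k|^2|p|^2}\le2
\end{equation}
and $\iint|\hat\rho(k+p)|^2u(k)u(p)\le\|\rho\|_2^2\|u\|_2^2$, with $u=f^2\sqrt h$.
\end{proof}

Set $\delta_R=\|m\one_{B_R^c}\|_Y$, which tends to zero as $R\to\infty$. By \eqref{eq:A} and \eqref{eq:W}, the limits defining $\A_n$ and $W_n$ exist when $\kappa_n<\infty$, and the two bounds pass to the limit. The proof of \eqref{eq:A} also gives
\begin{equation}\label{eq:Az}
\|\A_z\|_{L^4+L^\infty}\lesssim\|z\|_\omega,\qquad\|\A_z-\A_z^R\|_{L^4+L^\infty}\lesssim\delta_R\|z\|_\omega .
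\end{equation}

\subsection{Semiclassical analysis}

We fix an orthonormal basis $(f_j)$ of $\h_{\omega^{-1}}$ each of whose elements is supported in some $B_R$. Let
\[
\mathcal C_n(f)=\la{:}\Phi(f)^2{:}\ra=\|\Phi(f)\Psi_n\|^2-\eps\|f\|_2^2 .
\]

\begin{lem}[Second moments]\label{lem:cov}
Let $\Psi_n\to\mu$ and $\sup_n\la K\ra<\infty$. Along a subsequence, the limits $E_R=\lim_n\la K_{1,B_R}\ra$ exist for $R\in\mathbb N$, and there are $\zeta_l\in\h_\omega$ such that
\begin{equation}\label{eq:soft}
\int\|z\|_\omega^2\,\D\mu+\sum_l\|\zeta_l\|_\omega^2\le E_\infty:=\sup_RE_R
\end{equation}
and, uniformly on compact subsets of $\dd$,
\[
\la\Phi(f)\ra\to\int\xi_f\,\D\mu,\qquad\mathcal C_n(f)\to\int\xi_f^2\,\D\mu+\sum_l\xi_f(\zeta_l)^2 .
\]
If \ref{A:psi} holds with $\phi$ unbounded, all the $\zeta_l$ vanish.
\end{lem}

\begin{proof}
By L\'evy's theorem, the law of $\Phi(f)$ in $\Psi_n$ converges weakly to the law of $\xi_f$ under $\mu$. Its second moment is bounded by \eqref{eq:basic}, so its mean converges. The real quadratic forms $\mathcal C_n$ are uniformly bounded on the separable space $\dd$. Hence a subsequence converges to a form $\mathcal C$, and both convergences are uniform on compact sets. By Fatou's lemma and \eqref{eq:basic},
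\[
\mathcal C_\mu(f):=\int\xi_f^2\,\D\mu\le\mathcal C(f)\lesssim\|f\|_{\omega^{-1}}^2 .
\]
We have $\mathcal C_n(f)+\mathcal C_n(if)=4\|a_\eps(f)\Psi_n\|^2$. Summing over the $f_j$ and using Bessel's inequality, we see that $\mathcal C$ has trace at most $4E_\infty$ on the real Hilbert space $\h_{\omega^{-1}}$. The trace of $\mathcal C_\mu$ is $4\int\|z\|_\omega^2\,\D\mu$. Diagonalizing the nonnegative trace class form $\mathcal C-\mathcal C_\mu$ gives the $\zeta_l$ and \eqref{eq:soft}.

Now let $\phi$ be unbounded, and let $f\in\dd$ be supported in $B_R$, with $\eps R\le1$. Split $\Psi_n=\Psi'+\Psi''$ with $\Psi'=\one(K\le M)\Psi_n$. By \eqref{eq:basic}, $\|\Phi(f)^2\Psi'\|\le C_M$. Since $a_\eps(k)\Psi''=\one(K+\eps\omega(k)>M)a_\eps(k)\Psi_n$, we also have
\[
\|a_\eps(f)\Psi''\|^2\le\|f\|_{\omega^{-1}}^2\la K_\phi\ra/\phi(M-1).
\]
Therefore
\[
\|\one(|\Phi(f)|>s)\Phi(f)\Psi_n\|\le C_M/s+C\phi(M-1)^{-1/2}+\sqrt\eps\,\|f\|_2 .
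\]
So $\Phi(f)^2$ is uniformly integrable, and $\mathcal C(f)=\mathcal C_\mu(f)$. Such $f$ are dense in $\h_{\omega^{-1}}$.
\end{proof}

\section{The Reduced Operators: Proof of Theorems \ref{thm:general}, \ref{thm:point} and \ref{thm:class}}\label{sec:reduced}

\subsection{Convergence}

Write $\chi_n/\omega=f^<+f^>$, with $f^<$ supported in $B_R$ and $f^>$ in its complement.

\begin{prop}[Convergence of $\A_n$ and $W_n$]\label{prop:conv}
Assume \ref{A:psi}, \ref{A:chi}, $\Psi_n\to\mu$ and $\sup_n\kappa_n<\infty$. Then $\A_n$ is bounded in $L^4+L^\infty$ and $W_n$ is bounded in $L^2+L^\infty$. Along a subsequence as in Lemma \ref{lem:cov}, $\A_n\to\A_\mu$ in $L^4_{\rm loc}$ and $W_n\to W_\mu+\sum_l|\A_{\zeta_l}|^2+S$ in the weak-$*$ sense, where
\begin{equation}\label{eq:S}
\Big|\int\rho S\Big|\le\limsup_{R\to\infty}\limsup_{n\to\infty}\Big|\int\rho\,W_{f^>,f^>}\Big|,\qquad\rho\in C_c(\R^3).
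\end{equation}
If $\kappa_n\to0$, then $S=0$.
\end{prop}

\begin{proof}
The bounds follow from Proposition \ref{prop:est}, so we may assume that $W_n$ converges weakly-$*$. This defines $S$. By dominated convergence, the components of $\mathbf w_x^R$ converge in $\dd$ as $n\to\infty$, uniformly in $x$, and they are continuous in $x$. Lemma \ref{lem:cov} then gives, locally uniformly,
\begin{equation}\label{eq:local}
\A_n^R\to\A_\mu^R,\qquad W_n^R\to W_\mu^R+\sum_l|\A_{\zeta_l}^R|^2 .
\end{equation}
Next, $W_n-W_n^R=2W_{f^<,f^>}+W_{f^>,f^>}$, and $h\le\eps R$ on $B_R$. Hence, in the norms of $L^4+L^\infty$ and $L^2+L^\infty$,
\begin{equation}\label{eq:tails}
\|\A_n-\A_n^R\|\lesssim\delta_R,\qquad\|W_{f^<,f^>}\|\lesssim\delta_R+(\eps R)^{1/4},\qquad\|W_{f^>,f^>}\|\lesssim\delta_R^2+\kappa_n^{1/2}.
\end{equation}
Let $n\to\infty$ and then $R\to\infty$, using \eqref{eq:Az}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
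It suffices to argue along subsequences. In case (i) we have $\zeta=0$ and $S=0$, and Lemma \ref{lem:app} applies.

In case (ii), \eqref{eq:soft} forces $\zeta=0$, so $\|a_\eps(f_j)\Psi_n\|^2\to\int|\la z,f_j\ra|^2\,\D\mu$ for every $j$. By hypothesis the sums over $j$ converge too. Thus
\[
\lim_{N\to\infty}\lim_{n\to\infty}\sum_{j>N}\|a_\eps(f_j)\Psi_n\|^2=0 .
\]
Expanding in the basis, we get $\|a_\eps(g_n)\Psi_n\|\to0$ whenever $g_n\rightharpoonup0$ in $\h_{\omega^{-1}}$. If $|x_n|\to\infty$, this applies to the components of $\mathbf w^R_{x_n}$ by the Riemann-Lebesgue lemma. Then $\A_n^R(x_n)\to0$ and $W_n^R(x_n)\to0$ by \eqref{eq:basic}. The functions $\A^R_\mu$ and $W^R_\mu$ also vanish at infinity, so the convergence in \eqref{eq:local} is uniform on $\R^3$. By \eqref{eq:tails} and \eqref{eq:Az}, $\A_n\to\A_\mu$ and $W_n\to W_\mu$ in norm. We conclude by Lemma \ref{lem:app}.
\end{proof}

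For the rest of the paper $\omega(k)=|k|$.

\begin{proof}[Proof of Theorem \ref{thm:point}(i)]
The integral condition forces $\phi$ to be unbounded. In \eqref{eq:kappa} we use the $L^2$ norm for $|k|\le1$ and the $L^4$ norm for $|k|>1$. This gives
\[
\kappa_n\lesssim\eps+\eps\int_1^\infty\frac{\D r}{r\phi(\eps r)}\le\eps\Big(1+\log\frac1\eps+\int_1^\infty\frac{\D t}{t\phi(t)}\Big)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}(i)]
Take $\phi=1$. As above, $\kappa_n\lesssim\eps(1+\log\Lambda)$ is bounded, so Proposition \ref{prop:conv} and Lemma \ref{lem:app} give \eqref{eq:limit}. Apply \eqref{eq:sharp} with $f=f^>$ and $Z=B_R^c$. Here $\int f^4h=4\pi\eps\log(\Lambda/R)\to4\pi\ell$ and $\limsup_n\la K_{1,Z}\ra\le E-E_R$. By \eqref{eq:S},
\[
\|S\|_2^2\le8(2\pi)^3\cdot4\pi\ell\,(E-E_\infty)=(4\pi)^4\ell\,(E-E_\infty).
\]
Together with \eqref{eq:soft}, this is $\mathcal E(\mu,\zeta,S)\le E$.
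\end{proof}

\subsection{Optimality}

Let $S$ be real with $\hat S\in C_c^\infty$. Put $r_1=\eps^{-2}$, choose $r_2=r_2(n)\in(r_1,\infty)$, and define
\[
\beta(s)=\frac{\one_{r_1\le|s|\le r_2}}{|s|^2\phi(3\eps|s|)},\qquad
I_n=\eps\int_{\R^3}\frac{\beta(s)}{|s|}\,\D s=4\pi\eps\int_{r_1}^{r_2}\frac{\D r}{r\phi(3\eps r)} .
\]
Consider the symmetric two-photon function
\[
\Psi^{(2)}(k,\lambda;p,\lambda')=c_n\,\hat S(-k-p)\,\beta\Big(\frac{k-p}2\Big)\,\e_\lambda(k)\cdot\e_{\lambda'}(p),\qquad c_n=\frac1{4\sqrt2\,(2\pi)^{3/2}I_n}.
\]

\begin{lem}[Hard pairs]\label{lem:hard}
Suppose that $\liminf I_n>0$, and that $\chi_n=1$ for $|k|\le2r_2$. Let $\Psi_n$ be the normalization of $\Omega+\Psi^{(2)}$. Then $\|\Psi_n-\Omega\|\to0$, $\A_n=0$, $W_n\to S$ in $L^2+L^\infty$, and
\[
\la K\phi(K)\ra\le(1+o(1))\frac{\|S\|_2^2}{(4\pi)^3I_n},
\]
with equality if $\phi=1$.
\end{lem}

\begin{proof}
We use the variables $q=k+p$ and $s=(k-p)/2$, whose Jacobian is one. On the support of $\Psi^{(2)}$, $q$ is bounded and $|s|\ge\eps^{-2}$. So $|k|$ and $|p|$ equal $(1+o(1))|s|$, and the sum in \eqref{eq:pol} equals $2+o(1)$, uniformly. Therefore
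\[
\la\Psi^{(2)},K\phi(K)\Psi^{(2)}\ra\le(4+o(1))\,c_n^2\|S\|_2^2\,\eps\int|s|\phi(3\eps|s|)\beta(s)^2\,\D s=(4+o(1))\,c_n^2I_n\|S\|_2^2 ,
\]
with equality if $\phi=1$. This is the stated bound. Since $K\ge\eps^{-1}$ on $\Psi^{(2)}$, we get $\|\Psi^{(2)}\|\to0$.

The number of photons is even, so $\A_n=0$. The $a^*a$ part of $W_n$ involves only $|k|\ge r_1/2$, and it tends to zero by the proof of \eqref{eq:W}. Up to normalization, the remaining part is the real part of
\[
2\la\Omega,a_\eps(\mathbf w_x)\cdot a_\eps(\mathbf w_x)\Psi^{(2)}\ra=4\sqrt2\,c_nI_n\int e^{-iq\cdot x}\hat S(-q)(1+o(1))\,\D q ,
\]
where the $o(1)$ is uniform in $q$ and independent of $x$. This tends to $S$ in $L^2$.
\end{proof}

We shall take diagonal sequences several times. They preserve the convergence $\Psi_n\to\mu$, because $\dd$ is separable and, by \eqref{eq:basic}, the functions $f\mapsto\la e^{i\Phi(f)}\ra$ are equicontinuous on $\dd$ when $\la K\ra$ is bounded.

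\begin{proof}[Proof of Theorems \ref{thm:point}(ii) and \ref{thm:class}(iii)]
In the first case the integral diverges, so we can choose $r_2$ such that $I_n\to\infty$. In the second case we take $r_2=\Lambda/2$, and $I_n=4\pi\eps\log(\eps^2\Lambda/2)\to\infty$. Lemmas \ref{lem:hard} and \ref{lem:app} give the claim when $\hat S\in C_c^\infty$, and a diagonal argument gives it for all real $S\in L^2$. A second diagonal argument, along potentials $S_j$ with $\inf\sigma(H_{\delta_0}+S_j)\to-\infty$, gives the last assertion.
\end{proof}

Let $\Omega_z$ be the normalized coherent state with $a_\eps(k)\Omega_z=z(k)\Omega_z$. Recall that $|\la\Omega_z,\Omega_{z'}\ra|=e^{-\|z-z'\|_2^2/2\eps}$, and that $e^{i\Phi(f)}\Omega_z=e^{i\xi_f(z)/2}\Omega_{z+i\eps f}$.

\begin{proof}[Proof of Theorem \ref{thm:class}(ii)]
Call $(\mu,\A,W,E)$ attainable if there are states $\Psi_n\to\mu$ with $\la K\ra\to E$ such that $\A_n\to\A$ and $W_n\to W$ in norm. By a diagonal argument, attainability is preserved under limits in which $\widehat\mu$ converges pointwise and $\A,W,E$ converge in norm. By Lemma \ref{lem:app}, it suffices to attain $(\mu,\A_\mu,W_\mu+\sum|\A_{\zeta_l}|^2+S,\mathcal E(\mu,\zeta,S))$.

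First let $\zeta=0$, $\hat S\in C_c^\infty$ and $\mu=\sum_ip_i\delta_{z_i}$, a finite sum with distinct, bounded and compactly supported $z_i$. The normalized states $\sum_i\sqrt{p_i}\,\Omega_{z_i}$ attain $(\mu,\A_\mu,W_\mu,\mathcal E(\mu,0,0))$, since all cross terms are exponentially small. If $S\ne0$, then $\ell>0$. We take the tensor product with the state of Lemma \ref{lem:hard} for $\phi=1$ and $r_2=\Lambda/2$, so that $I_n\to4\pi\ell$. For large $n$ the two factors involve disjoint sets of modes, and the second has $\A_n=0$. Hence the potentials and the energies add, and the Wigner measure is unchanged.

We reach general $\mu$ and $S$ by approximating $S$ in $L^2$, and the map $z\mapsto z$ by simple functions in $L^2(\mu;\h_\omega)$; here we use \eqref{eq:Az}. Finally, we apply the case $\zeta=0$ to the measures
\[
(1-Nt)\mu+\frac t2\sum_{l\le N}\big(\delta_{\zeta_l/\sqrt t}+\delta_{-\zeta_l/\sqrt t}\big),
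\]
and let $t\downarrow0$ and then $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:point}(iii)]
Choose $z$ bounded and compactly supported, and $r>0$, such that $|\A_z|\ge1$ on the ball $B(0,r)$. There are points $|y_n|\to\infty$ and normalized functions $\psi_n$, supported in $B(y_n,r)$ and bounded in $\Q$. Otherwise the IMS localization formula and Rellich's theorem would make $\Q\subset L^2$ compact.

Let $z_n=e^{ik\cdot y_n}z$, and let $\Psi_n$ be the normalization of $\Omega_{z_n}+\Omega_{-z_n}$. These states satisfy \ref{A:psi} with $\phi(t)=1+t$, and $\Psi_n\to\delta_0$ because $z_n\rightharpoonup0$. Moreover $\A_n=0$ and $W_n=|\A_z(\cdot-y_n)|^2+o(1)$ in $L^\infty$.

Let $\mathcal R$ and $\mathcal R_n$ be the resolvents of $H_{\delta_0}$ and $H_n$ at a large negative number. By part (i), $\mathcal R_n\to\mathcal R$ strongly. If the convergence were in norm, then $\mathcal RW_n\mathcal R=(1+\mathcal RW_n)(\mathcal R-\mathcal R_n)\to0$ in norm. Hence $\la\psi_n',W_n\psi_n'\ra\to0$ for $\psi'_n=\one(H_{\delta_0}\le M)\psi_n$. But $\|\psi_n-\psi_n'\|\lesssim M^{-1/2}$ and $\la\psi_n,W_n\psi_n\ra\ge1-o(1)$. For large $M$ this is a contradiction.
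\end{proof}

\section{The Full Dynamics: Proof of Theorem \ref{thm:dyn}}\label{sec:dyn}

We may assume $U\ge0$, and we write $\|u\|_\q^2=\q[u]+\|u\|^2$. Until \S\ref{sec:lower} we suppose $\tau<\infty$, so that $\Lambda\lesssim\eps^{-2}$. Set
\[
L=\log\tfrac1\eps,\qquad R_0=\eps^{-1/3},\qquad R_1=\eps^{-9/10},\qquad\eta=\sqrt{L/R_1},\qquad v(k)=|k|^{-1/2}\sg\cdot\e_\lambda(k).
\]
We divide the ball $|k|\le\Lambda$ into the regions $Z_0$, $Z_1$ and $Z_2$, some possibly empty, where $|k|\le R_0$, $R_0<|k|\le R_1$ and $|k|>R_1$ respectively. Accordingly, $\bA=\bA_0+\bA_1+\bA_2$. We shall remove $\bA_1$ and $\bA_2$ from $\bD$ by dressing the states, to first order on $Z_1$ and to fourth order on $Z_2$.

\subsection{An approximate zero mode}

Let $\F_2$ be the Fock space of the modes in $Z_2$, with number operator $N_2$ and momentum $\PP_{\rm f}=\int_{Z_2}k\,a^*(k)a(k)\,\D k$. We work in $M_2(\C)\otimes\F_2$, where the Pauli matrices act from the left. Let
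\[
b^+=\int_{Z_2}v(k)a^*(k)\,\D k,\qquad b^-=\int_{Z_2}v(k)a(k)\,\D k,\qquad b=b^++b^-,
\]
so that $\sg\cdot\bA_2(0)=\sqrt\eps\,b$. On the orthogonal complement of the vacuum, let $G=(\sg\cdot\PP_{\rm f})^{-1}$.

\begin{lem}\label{lem:zero}
The vectors $g_0=1\otimes\Omega$ and $g_{j+1}=Gbg_j$, $0\le j\le3$, are well defined. The vector $g_j$ has at most $j$ photons, and $\|g_j\|\lesssim L^{j/2}$. The sum $g=\sum_{j=0}^4\eps^{j/2}g_j$ satisfies
\begin{equation}\label{eq:zero}
(\sg\cdot\PP_{\rm f}-\sqrt\eps\,b)g=-\eps^{5/2}bg_4,\qquad\|bg_4\|\lesssim\Lambda L^2 .
\end{equation}
\end{lem}

\begin{proof}
On $Z_2$ we have $1\le|k|\le\Lambda$. By symmetric rearrangement,
\begin{equation}\label{eq:iota}
\iota:=\sup_{q\in\R^3}\int_{Z_2}\frac{\D k}{|k||q+k|^2}\le\int_{|k|\le\Lambda}\frac{\D k}{\max(1,|k|)\,|k|^2}\lesssim L .
\end{equation}
Since $|(\sg\cdot q)^{-1}|=1/|q|$, this gives $\|Gb^+\|\lesssim\sqrt L$ on each sector with $\nu\le4$ photons.

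We claim that $\|Gb^-Gb^+\|\lesssim L$ on the sectors with $1\le\nu\le4$ photons. For a $\nu$-photon function $F$ and $q=k_1+\dots+k_\nu$,
\[
(b^-Gb^+F)(k_1,\dots,k_\nu)=\Sigma(q)F(k_1,\dots,k_\nu)+\sum_i\int_{Z_2}v(k)\frac1{\sg\cdot(q+k)}v(k_i)F(k,\widehat{k_i})\,\D k .
\]
Here $\widehat{k_i}$ stands for the variables other than $k_i$, and $\Sigma(q)=\int_{Z_2}v(k)(\sg\cdot(q+k))^{-1}v(k)\,\D k$. After summation over polarizations, the integrand of $\Sigma(0)$ is odd in $k$, so $\Sigma(0)=0$. By the resolvent identity and the Cauchy-Schwarz inequality,
\[
|\Sigma(q)|\lesssim|q|\int_{Z_2}\frac{\D k}{|k|^2|q+k|}\le\iota|q| .
\]
By Cauchy-Schwarz in $k$, the $i$-th term of the sum is at most $C\sqrt\iota\,|k_i|^{-1/2}\|F(\cdot,\widehat{k_i})\|_2$. We divide it by $|q|$, square, and integrate in $k_i$ using \eqref{eq:iota} again. The claim follows.

Next, identify $\h$ with the space of transverse vector fields. The second quantization of $f(k)\mapsto-f(-k)$ fixes $\Omega$ and anticommutes with $\PP_{\rm f}$ and $b^\pm$. By induction each $g_j$ is even under this map, so $bg_j$ is odd and has no vacuum component. Thus
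\[
g_1=Gb^+g_0,\quad g_2=Gb^+g_1,\quad g_3=Gb^+g_2+Gb^-Gb^+g_1,\quad g_4=Gb^+g_3+Gb^-Gb^+g_2 ,
\]
and $\|g_j\|\lesssim L^{j/2}$. The identity in \eqref{eq:zero} is a telescoping sum, and $\|b^\pm\|\lesssim\Lambda$ on each of these sectors.
\end{proof}

\subsection{Dressing}

We call a vector $E$-bounded if it lies in the range of $\one(K\le E)$. Implicit constants may now depend on $E$ and on $\psi\in C_c^\infty(\R^3;\C^2)$. For $E$-bounded $\theta\in\F$ and $F_x(k)=e^{ik\cdot x}F(k)$,
\begin{align}
\|a_\eps^\sharp(F_x)\theta\|&\lesssim\big(\||k|^{-1/2}F\|_2+\sqrt\eps\,\|F\|_2\big)\|\theta\|\quad\text{for every }x,\label{eq:L1}\\
\|\psi(x)\,a_\eps^\sharp(F_x)\theta\|_{L^2_x}&\lesssim\big(\||k|^{-1/2}F\|_\infty+\sqrt\eps\,\|F\|_2\big)\|\theta\|.\label{eq:L2}
\end{align}
The first bound is \eqref{eq:basic}. The second follows from Plancherel's theorem for $a_\eps$, and then from \eqref{eq:basic} for $a_\eps^*$.

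To turn $g$ into an operator we use the $Q$-space representation of $\F_2$ associated with the conjugation $f(k)\mapsto\overline{f(-k)}$ on transverse fields; see \cite[Chapter I]{Sim1}. In it $\Omega$ is the constant function $1$, and the components of $\bA_2(x)$ are multiplication operators. If $F\in\F_2$ has at most $j$ photons, let $\Op(F)$ be multiplication by the function $F$. Then $\bA_2(x)\Op(F)=\Op(\bA_2(x)F)$. The operator $\Op(F)$ is a finite sum of normal ordered monomials of degree at most $j$, with $L^2$ kernels of norm $O(\|F\|)$. The standard number estimate \cite[\S X.7]{RS} gives $\|\Op(F)\theta\|\le C_j\|F\|\|(N_2+1)^{j/2}\theta\|$. Since $\eps N_2\le K/R_1$ and $\eps R_1\le1$, we obtain for $E$-bounded $\theta$
\begin{equation}\label{eq:Op}
\eps^{j/2}\|\Op(F)\theta\|\lesssim R_1^{-j/2}\|F\|\|\theta\| .
\end{equation}
We define the dressing map $J=J_n$ by $(J\Theta)(x)=\mathbb G(x)(1+\mathbb M(x))\Theta(x)$, where
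\[
\mathbb G(x)=\Op(e^{ix\cdot\PP_{\rm f}}g),\qquad
\mathbb M(x)=\int_{Z_1}\frac1{\sg\cdot k}v(k)\big(e^{ik\cdot x}a_\eps^*(k)-e^{-ik\cdot x}a_\eps(k)\big)\D k .
\]

\begin{prop}[Dressed states]\label{prop:dress}
Let $\Theta=\psi\otimes\theta$, with $\theta$ $E$-bounded and $\|\theta\|\le1$. Then $J\Theta$ lies in the domain of $\q$, and the following hold as $n\to\infty$, uniformly in $\theta$:
\begin{enumerate}
\item[(a)] $\|(J\Theta-\Theta)(x)\|\le o(1)|\psi(x)|$, uniformly in $x$;
\item[(b)] $\|\bD J\Theta-\sg\cdot(\PP-\bA^r)\Theta\|\le C/r+o(1)$ for each fixed $r\ge1$;
\item[(c)] $\big|\la K^{1/2}J\Theta,K^{1/2}u\ra-\la(K+8\pi\tau)\Theta,u\ra\big|\le o(1)\|u\|_\q$ for all $u$ in the domain of $\q$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $J\Theta$ is smooth and compactly supported in $x$, and $K$ is bounded on it. So it lies in the domain of $\q$. Put $\Theta'=(1+\mathbb M)\Theta$. Operators that are linear in the modes of $Z_0\cup Z_1$ raise $K$ by at most $\eps R_1\le1$. By \eqref{eq:L1}, \eqref{eq:L2} and \eqref{eq:Op},
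\begin{equation}\label{eq:small}
\|\mathbb M(x)\theta\|\lesssim R_0^{-1/2}+\sqrt{\eps L},\qquad
\|\mathbb M\Theta\|\lesssim R_0^{-2}+\sqrt{\eps L}\lesssim\sqrt{\eps L},\qquad
\|(\mathbb G(x)-1)\theta'\|\lesssim\eta\|\theta'\|,
\end{equation}
the last bound for every $(E+2)$-bounded $\theta'$. This proves (a).

(b) Let $\bm\Pi=\PP-\bA_0-\bA_1$. The fields $\bA_0$ and $\bA_1$ commute with $\mathbb G$. By Leibniz' rule and \eqref{eq:zero},
\[
\bD J\Theta=-\eps^{5/2}\Op(e^{ix\cdot\PP_{\rm f}}bg_4)\Theta'+\sum_j\sigma_j(\mathbb G-1)\Pi_j\Theta'+\sg\cdot\bm\Pi\,\Theta' .
\]
By \eqref{eq:Op}, the first term is $O(R_1^{-5/2}\Lambda L^2)=O(\eps^{1/4}L^2)$. By \eqref{eq:L1} and \eqref{eq:small},
\begin{equation}\label{eq:AM}
\|(\bA_0+\bA_1)\mathbb M\Theta\|\lesssim\sqrt{R_1}\sqrt{\eps L}=\eps^{1/20}\sqrt L .
\end{equation}
To bound $(\bA_0+\bA_1)\Theta$ and $(P_j\mathbb M)\Theta$, we use \eqref{eq:L1} for $|k|\le1$ and \eqref{eq:L2} for $|k|>1$. We find $\|\Pi_j\Theta'\|\lesssim1+\sqrt\eps R_1$. So the second term is $O(\eta\,\eps^{-2/5})=O(\eps^{1/20}\sqrt L)$. For the third term, the identity $(\sg\cdot\PP\,\mathbb M)(x)=\sg\cdot\bA_1(x)$ gives
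\[
\sg\cdot\bm\Pi\,\Theta'=\sg\cdot(\PP-\bA_0)\Theta+\sum_j\sigma_j\mathbb MP_j\Theta-\sg\cdot(\bA_0+\bA_1)\mathbb M\Theta .
\]
The last two terms tend to zero by \eqref{eq:small} and \eqref{eq:AM}. Finally, \eqref{eq:L2} gives $\|(\bA_0-\bA^r)\Theta\|\lesssim1/r+\sqrt\eps R_0$.

(c) The first order term of $\mathbb G$ is $c^++c^-$, where
\[
c^+(x)=\int_{Z_2}\frac1{\sg\cdot k}v(k)e^{ik\cdot x}a_\eps^*(k)\,\D k
\]
and $c^-$ is the annihilation part. By \eqref{eq:L1}, both are $O(\eta)$ on $(E+1)$-bounded vectors. We have
\[
J\Theta-\Theta-c^+\Theta=\big(\mathbb M\Theta+c^-\Theta'\big)+\Big(c^+\mathbb M\Theta+\sum_{j\ge2}\eps^{j/2}\Op(e^{ix\cdot\PP_{\rm f}}g_j)\Theta'\Big).
\]
The first bracket is $(E+1)$-bounded and has norm $o(1)$. On the second, $K\le E+1+4\eps\Lambda\lesssim\eps^{-1}$, and its norm is $O(\eta\sqrt{\eps L}+\eta^2)=o(\sqrt\eps)$. So $K^{1/2}$ applied to either bracket tends to zero.

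It remains to treat $Kc^+\Theta=c^+K\Theta+[K,c^+]\Theta$. The first term is $O(\eta)$. For the second, put
\[
\Xi=\eps\,d^+\Theta,\qquad d^+(x)=\int_{Z_2}|k|^{-1}v(k)e^{ik\cdot x}a_\eps^*(k)\,\D k .
\]
Then $\|\Xi\|\lesssim\eps\eta$ and $\sg\cdot\PP\,\Xi=[K,c^+]\Theta+O(\eps\eta)$. Writing $\bA^\pm$ for the creation and annihilation parts of $\bA$, we get
\[
\la[K,c^+]\Theta,u\ra=\la\Xi,\bD u\ra+\la\Xi,\sg\cdot\bA^-u\ra+\la\sg\cdot\bA^-\Xi,u\ra+O(\eps\eta)\|u\| .
\]
By \eqref{eq:basic}, $\|\bA^-u\|\lesssim\sqrt\Lambda\,\|K^{1/2}u\|$, and $\eps\sqrt\Lambda$ is bounded. So the first two terms are $O(\eta)\|u\|_\q$. The commutation relations and $v(k)^2=1/|k|$ give
\[
\sg\cdot\bA^-\Xi=\eps\sum_j\sigma_jd^+(\bA^-)_j\Theta+2\eps^2\Big(\int_{Z_2}\frac{\D k}{|k|^2}\Big)\Theta=O(\eta)+8\pi\eps^2(\Lambda-R_1)_+\Theta .
\]
Since $\eps^2(\Lambda-R_1)_+\to\tau$, this proves (c).
\end{proof}

\subsection{The limit dynamics}

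\begin{proof}[Proof of Theorem \ref{thm:dyn}(i)]
It suffices to prove the claim along a subsequence of any subsequence, and for normalized $\psi\in C_c^\infty$.

\emph{Step 1: reduction to $E$-bounded states.} For large integers $E$, let $\Psi_n^E$ be the normalization of $\one(K\le E)\Psi_n$. Then $\|\Psi^E_n-\Psi_n\|\lesssim E^{-1/2}$, so replacing $\Psi_n$ by $\Psi_n^E$ changes the left sides of \eqref{eq:dyn1} and \eqref{eq:dyn2} by $O(E^{-1/2})$. Along a subsequence, $\Psi_n^E\to\mu_E$ for every $E$. We have $\widehat{\mu_E}\to\widehat\mu$ pointwise as $E\to\infty$, and $\int\|z\|_\omega^2\,\D\mu_E$ is bounded by \eqref{eq:soft}.

The right sides are integrals of bounded functions $F(z)$. These are weakly sequentially continuous on $\h_\omega$. Indeed, by \eqref{eq:Az}, $z_j\rightharpoonup z$ implies $\A_{z_j}\to\A_z$ in $L^4_{\rm loc}$, and Lemma \ref{lem:app} applies. By weak compactness, $F$ is then the limit, uniformly on balls, of the bounded continuous cylindrical functions $F(\sum_{j\le N}\la f_j,z\ra\,\omega^{-1}f_j)$. L\'evy's theorem and Chebyshev's inequality give $\int F\,\D\mu_E\to\int F\,\D\mu$. So we may assume that $\Psi_n$ is $E$-bounded.

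\emph{Step 2: test vectors.} Let $f\in\dd$ have bounded support. Then $\Phi(f)$ raises $K$ by $O(\eps)$, and \eqref{eq:basic} gives $\limsup_n\|\Phi(f)^j\Psi_n\|\le(2\sqrt E\,\|f\|_{\omega^{-1}})^j$. Hence all the moments of $\Phi(f)$ converge to those of $\xi_f$, and $\mu$ is supported in the ball $\|z\|_\omega^2\le E$. In particular, polynomials in such $\xi_f$ are dense in $L^2(\mu)$.

Let $\mathscr K=L^2(\mu;L^2(\R^3;\C^2))$. Consider finite sums $\Theta=\sum_i\psi_i\,\mathsf p_i(z)$, with $\psi_i\in L^2$ and $\mathsf p_i$ such polynomials. We associate with $\Theta$ the vectors $\Theta_n=\sum_i\psi_i\otimes\mathsf p_{i,n}\Psi_n$, where $\mathsf p_{i,n}$ is obtained by replacing each $\xi_f$ by $\Phi(f)$, in any fixed order. They are $(E+1)$-bounded for large $n$. Commutators are $O(\eps)$, so polarization gives $\la\Theta_n,\Theta'_n\ra\to\la\Theta,\Theta'\ra$.

For a bounded sequence $y_n$ and $y\in\mathscr K$, write $y_n\rightharpoonup y$ if $\la\Theta_n,y_n\ra\to\la\Theta,y\ra$ for all such $\Theta$. Since $\mathscr K$ is separable, every bounded sequence has a subsequence converging in this sense, and $\|y\|\le\limsup\|y_n\|$.

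Let $\mathscr T$ be the space of the $\Theta$ with all $\psi_i\in C_c^\infty$. On $\mathscr K$ consider the operators $\mathsf D=\int^\oplus\sg\cdot(\PP-\A_z)\,\D\mu$ and $\mathsf H=\int^\oplus H_z\,\D\mu$. By \eqref{eq:Az}, $\A_z$ is infinitesimally $|\PP|$-bounded, uniformly on the support of $\mu$. So $\mathsf D$ is self-adjoint with core $\mathscr T$. As $C_c^\infty$ is dense in $\Q$ \cite{Sim2}, $\mathscr T$ is also a form core for $\mathsf H$.

For $\Theta\in\mathscr T$ put $\Theta_n(t)=e^{-itK}\Theta_n$. We claim that, for fixed $t$,
\begin{equation}\label{eq:Dlim}
e^{itK}y_n\rightharpoonup y\quad\Longrightarrow\quad\la\bD J\Theta_n(t),y_n\ra\to\la\mathsf D\Theta,y\ra .
\end{equation}
By Proposition \ref{prop:dress}(b), we may replace $\bD J$ by $\sg\cdot(\PP-\bA^r)$ up to an error $C/r$. Now $e^{itK}\bA^r(x)e^{-itK}=\Phi(e^{it\eps\omega}\mathbf w_x^r)$, and $e^{it\eps\omega}\mathbf w^r_x-\mathbf w^r_x\to0$ in $\dd$, uniformly in $x$. On compact sets, the components of $x\mapsto\mathbf w_x^r$ are uniform limits in $\dd$ of finite sums $\sum_i\gamma_i(x)F_i$, with $\gamma_i$ real and smooth and $F_i$ supported in $B_r$. For such sums the convergence is the definition of $\rightharpoonup$. This proves the claim with $\A_z^r$ in place of $\A_z$, up to $C/r$. Let $r\to\infty$ and use \eqref{eq:Az}.

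\emph{Step 3: the limit equation.} Let $u_n(t)=e^{-it\bH_n}J(\psi\otimes\Psi_n)$. By Proposition \ref{prop:dress}(a), it differs from $e^{-it\bH_n}\psi\otimes\Psi_n$ by $o(1)$. Parts (a) and (b), together with (c) for $u=u_n(0)$, give $\|u_n(0)\|_\q^2\le C+o(1)\|u_n(0)\|_\q$. Hence $\|u_n(t)\|_\q$ is bounded in $n$ and $t$.

For $\Theta\in\mathscr T$ let $\gamma_n(t)=\la J\Theta_n(t),u_n(t)\ra$. By (a) and (c), uniformly in $t$,
\begin{align*}
i\gamma_n'(t)&=\q[J\Theta_n(t),u_n(t)]-\la JK\Theta_n(t),u_n(t)\ra\\
&=\la\bD J\Theta_n(t),\bD u_n(t)\ra+\la U^{1/2}\Theta_n(t),U^{1/2}u_n(t)\ra+8\pi\tau\la\Theta_n(t),u_n(t)\ra+o(1).
\end{align*}
This is bounded, and $\gamma_n(t)=\la\Theta_n,e^{itK}u_n(t)\ra+o(1)$. By the Arzel\`a-Ascoli theorem and a diagonal argument, along a subsequence $e^{itK}u_n(t)\rightharpoonup u(t)$ for all $t$. The limit is weakly continuous, and $u(0)=\psi$.

Fix $t$, and let $y$ be a limit point of $e^{itK}\bD u_n(t)$. By (a) and \eqref{eq:Dlim},
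\[
\la\Theta,y\ra=\lim\la J\Theta_n(t),\bD u_n(t)\ra=\lim\la\bD J\Theta_n(t),u_n(t)\ra=\la\mathsf D\Theta,u(t)\ra,\qquad\Theta\in\mathscr T .
\]
So $u(t)$ is in the domain of $\mathsf D$ and $y=\mathsf Du(t)$. In the same way, $e^{itK}U^{1/2}u_n(t)\rightharpoonup U^{1/2}u(t)$. Thus $u(t)$ is bounded in the form domain of $\mathsf H$. By \eqref{eq:Dlim} and dominated convergence,
\[
i\la\Theta,u(t)-\psi\ra=\int_0^t\Big(\la\mathsf D\Theta,\mathsf Du(s)\ra+\la U^{1/2}\Theta,U^{1/2}u(s)\ra+8\pi\tau\la\Theta,u(s)\ra\Big)\D s .
\]
This identity extends to all $\Theta$ in the form domain of $\mathsf H$. Taking $\Theta$ in the range of $\one(\mathsf H\le M)$ and letting $M\to\infty$, we find $u(t)=e^{-it(\mathsf H+8\pi\tau)}\psi$.

\emph{Step 4: conclusion.} The choice $\Theta=\varphi$ gives \eqref{eq:dyn2}. Since $\|u_n(t)\|\to1=\|u(t)\|$, we have $\|e^{itK}u_n(t)-\Theta_n\|\to\|u(t)-\Theta\|$, which is arbitrarily small for suitable $\Theta\in\mathscr T$. The partial trace of $|\Theta_n\ra\la\Theta_n|$ acts in a fixed finite-dimensional space, and it converges to $\int|\Theta(z)\ra\la\Theta(z)|\,\D\mu$. Partial traces are contractive in trace norm and are unaffected by $e^{itK}$. This proves \eqref{eq:dyn1}.
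\end{proof}

\subsection{The self-energy above the threshold}\label{sec:lower}

\begin{proof}[Proof of Theorem \ref{thm:dyn}(ii)]
We show that $\bH_n\ge c\,\eps^2\Lambda$ for large $n$, by the method of \cite{LL}. Let $u$ be normalized, smooth and compactly supported in $x$, with finitely many photons of bounded momenta. Such vectors are a form core. Fix $\delta\in(0,1)$. If $\la u,Ku\ra\ge\delta\eps^2\Lambda$, we are done, so suppose the contrary.

The field $\mathbb F(x)=\Phi(i\mathbf w_x)$ is divergence free. Hence
\[
\sum_j[(\PP-\bA)_j,\mathbb F_j]=-2i\eps\|\mathbf w_x\|_2^2=-8\pi i\eps\Lambda^2 ,
\]
and so $\|(\PP-\bA)u\|\|\mathbb Fu\|\ge4\pi\eps\Lambda^2$. By \eqref{eq:basic}, $\|\mathbb Fu\|^2\lesssim\eps\Lambda^2+\Lambda\la u,Ku\ra\lesssim\eps\Lambda^2$. Therefore $\|(\PP-\bA)u\|^2\ge c_0\eps\Lambda^2$, with $c_0>0$ independent of $\delta$. Again by \eqref{eq:basic},
\[
|\la u,\sg\cdot(\nabla\wedge\bA)u\ra|\lesssim\Lambda^{3/2}\la u,Ku\ra^{1/2}\le\sqrt\delta\,\eps\Lambda^2 .
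\]
Since $\bD^2=(\PP-\bA)^2-\sg\cdot(\nabla\wedge\bA)$, for small $\delta$ we get $\|\bD u\|^2\ge\frac12c_0\eps\Lambda^2\ge\frac12c_0\eps^2\Lambda$.
\end{proof}

\appendix

\section{Convergence of Pauli operators}\label{sec:app}

The following lemma plays the role of \cite[Appendix A]{BCFF}. It needs no bound on the magnetic fields.

\begin{lem}\label{lem:app}
Assume \ref{A:U}. Let $\A_n$ and $W_n$, $n\in\mathbb N\cup\{\infty\}$, be real and bounded in $L^4+L^\infty$ and $L^2+L^\infty$ respectively. Then $H_n=H(\A_n,W_n)$ defines a closed form on $\Q$. For large $\lambda$, the forms $\mathfrak t_n$ of $H_n+\lambda$ are equivalent to $\|\cdot\|_\Q^2$, uniformly in $n$.

Suppose moreover that $\A_n\to\A_\infty$ in $L^4_{\rm loc}$ and $W_n\to W_\infty$ in the sense of distributions. Then $H_n\to H_\infty$ in strong resolvent sense, and $\mathfrak t_n$ $\Gamma$-converges to $\mathfrak t_\infty$ both weakly and strongly in $L^2$. The convergence holds in norm resolvent sense if $\Q\subset L^2$ is compact, or if $\A_n$ and $W_n$ converge in norm.
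\end{lem}

\begin{proof}
Let $V_n=H_n-H(0,0)$ and $|||\psi|||=\|\psi\|_2+\|\psi\|_4$. By H\"older's inequality,
\[
|\la\varphi,V_n\psi\ra|\lesssim\|\A_n\|_{L^4+L^\infty}\big(\|\varphi\|_{H^1}|||\psi|||+|||\varphi|||\,\|\psi\|_{H^1}\big)+\|W_n\|_{L^2+L^\infty}|||\varphi|||\,|||\psi||| .
\]
Since $|||\psi|||\le\delta\|\psi\|_{H^1}+C_\delta\|\psi\|_2$ for every $\delta>0$, the first assertions follow from the KLMN theorem \cite[Theorem X.17]{RS}. In particular, the resolvents $\mathcal R_n=(H_n+\lambda)^{-1}$ are uniformly bounded from $\Q^*$ to $\Q$.

Let $\psi\in C_c^\infty$. The terms of $(V_n-V_\infty)\psi$ containing $\A_n-\A_\infty$ tend to zero in $H^{-1}$. The term $(W_n-W_\infty)\psi$ tends to zero weakly in $L^2$ and has fixed compact support, so it also tends to zero in $H^{-1}$. By density,
\begin{equation}\label{eq:strong}
\|(V_n-V_\infty)\psi\|_{H^{-1}}\to0\qquad\text{for all }\psi\in H^1 .
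\end{equation}
The identity $\mathcal R_n-\mathcal R_\infty=\mathcal R_n(V_\infty-V_n)\mathcal R_\infty$ now gives strong convergence. If $\Q\subset L^2$ is compact, then $\mathcal R_\infty:L^2\to\Q$ is compact, and the convergence is in norm. The same holds if $\A_n$ and $W_n$ converge in norm, because then $V_n\to V_\infty$ in the norm of operators from $H^1$ to $H^{-1}$.

By \eqref{eq:strong}, constant sequences give the $\Gamma$-$\limsup$ inequality. For the $\Gamma$-$\liminf$ inequality, let $\psi_n\rightharpoonup\psi$ in $L^2$ with $\mathfrak t_n[\psi_n]$ bounded. Then $\psi_n\rightharpoonup\psi$ in $\Q$. Since $\mathfrak t_n[\psi_n-\psi]\ge0$, \eqref{eq:strong} gives
\[
\mathfrak t_n[\psi_n]\ge2\Re\mathfrak t_n[\psi,\psi_n]-\mathfrak t_n[\psi]\longrightarrow\mathfrak t_\infty[\psi].\qedhere
\]
\end{proof}

\end{document}
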